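\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of fast plurality consensus in regular expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In {\em two-sample voting}, every vertex of a graph repeatedly looks at two
random neighbours and takes over their opinion if they agree. Let $A_1$ and
$A_2$ be the initial sizes of the two largest opinions on a regular $n$-vertex
graph, and let $\lambda$ be the absolute second eigenvalue of its random walk.
Cooper, Radzik, Rivera and Shiraga proved that the largest opinion wins quickly,
with high probability, when
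$A_1-A_2\ge Cn\max\{\sqrt{(\log n)/A_1},\lambda\}$.

We give a short, self-contained proof of their theorem. We estimate the
{\em square roots} of the numbers of vertices that join and leave an opinion.
On this scale the effect of the graph is bounded by one application of the
triangle inequality, and the effect of random sampling by one Chernoff bound.
The proof needs only the weaker condition
$A_1-A_2\ge C\max\{\sqrt{n\log n},\lambda n\}$.
\end{abstract}

\section{Introduction}

A {\em voting process} is a local rule by which the vertices of a graph, each
holding one of $k$ opinions, try to agree. One asks how long agreement takes,
and whether the survivor is the {\em plurality}, the opinion that started with
the most support.

In pull voting each vertex copies one random neighbour per round. An opinion
then wins with probability proportional to the total degree of its
supporters~\cite{HP}, and on regular expanders consensus can take order $n$
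rounds~\cite{CEOR}. Extra samples help in both respects. In {\em two-sample
voting}, all vertices simultaneously draw two neighbours, uniformly and
independently. A vertex whose samples have a common opinion takes that opinion,
and every other vertex stays as it is. In {\em three-sample voting}, a vertex
takes the majority opinion of three samples, or the opinion of the first if all
three differ.

For $k=2$, Cooper, Els\"asser and Radzik~\cite{CER} showed that two-sample
voting on a regular expander elects a sufficiently large majority in
$O(\log n)$ rounds. This was extended to irregular expanders in~\cite{CERRS},
and to a wide class of rules in~\cite{SS20}. For $k\ge3$ on the complete graph,
Becchetti et al.~\cite{BCNPST} analysed three-sample voting. Els\"asser et
al.~\cite{EFKMT} showed that a lead of order $\sqrt{n\log n}$ suffices there for
two-sample voting, when $k$ is at most a small power of $n$. Smaller leads have
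since been treated by martingale methods, again on the complete graph, by
Shimizu and Shiraga~\cite{SS25} and D'Archivio~\cite{DA}.

The case of many opinions on a regular expander is due to Cooper, Radzik, Rivera
and Shiraga~\cite{CRRS}. Let $P$ be the transition matrix of the simple random
walk, with eigenvalues $1=\lambda_1\ge\dots\ge\lambda_n$, and let
$\lambda=\max\{|\lambda_2|,|\lambda_n|\}$. Write $A_j$ for the set of vertices
with opinion $j$, and also for its size, and suppose that initially
$A_1\ge\dots\ge A_k$. Their main theorem says that if
\begin{equation}\label{eq:old}
A_1-A_2\ \ge\ Cn\max\bigl\{\sqrt{(\log n)/A_1},\ \lambda\bigr\}
\end{equation}
for a large constant $C$, then with probability at least $1-1/n$ two-sample
voting elects opinion~1 in $O((n/A_1)\log(A_1/(A_1-A_2))+\log n)$ rounds.
The first logarithm must be read as being at least a positive constant. It is
rounded up in their proof, and the remark ending Section~\ref{sec:main} shows
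that this is necessary. We make the convention explicit by writing
$\log(2A_1/(A_1-A_2))$.

\subsection{Our contributions}

We give a short proof of the following theorem. Logarithms are natural unless a
base is shown.

\begin{theorem}\label{thm:main}
Let $G$ be a regular graph on $n$ vertices, with initial opinions of sizes
$A_1\ge A_2\ge\dots\ge A_k$. Suppose that
\[
A_1-A_2\ \ge\ 600\max\bigl\{\sqrt{n\log n},\ \lambda n\bigr\}.
\]
Then with probability at least $1-1/n$, two-sample voting reaches consensus on
opinion~1 within
\[
O\Bigl(\frac{n}{A_1}\log\frac{2A_1}{A_1-A_2}+\log n\Bigr)
\]
rounds.
\end{theorem}

Since $A_1\le n$, condition~\eqref{eq:old} with $C=600$ implies our hypothesis,
so Theorem~\ref{thm:main} contains the theorem of~\cite{CRRS}. It also covers
smaller pluralities: \eqref{eq:old} forces $A_1=\Omega(n^{2/3}\log^{1/3}n)$,
whereas we allow $A_1$ of order $\sqrt{n\log n}$ when $\lambda$ is small enough.

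The only earlier proof we know is the original one. It estimates the expected
effect of a round through six lemmas on four flow functions, using the expander
mixing lemma for both $P$ and $P^2$. It then applies Chernoff bounds with a
separate deviation parameter for each opinion, solves two coupled recurrences,
and uses two couplings in the final stage.

Our simplification comes from the observation that the expected gain and the
expected loss of an opinion are squared Euclidean norms of a column, and of a
set of rows, of the single matrix $(P(x,A_i))_{x,i}$. This matrix is within
Euclidean distance $\lambda\sqrt n$ of a matrix with identical rows. After
taking square roots, the triangle inequality therefore compares every gain and
loss with its value on the complete graph. The sampling error is also uniform on
the square root scale, so the two errors just add. The result,
Lemma~\ref{lem:round}, replaces the six lemmas and the one-round concentration
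argument. After that we need only one recurrence and no coupling.

Several ingredients are not ours. The map $f$ below and the inequalities it
satisfies come from~\cite{BCNPST,CRRS}. The plan of doubling the lead and then
removing the minority by Markov's inequality is that of~\cite{CRRS}, whose last
stage follows~\cite{CERRS}. Estimating the flows into and out of an opinion,
rather than its new size, is the idea behind the bound $\sqrt{n\log n}$
in~\cite{EFKMT}. The square root form of the Chernoff bound goes back to
Okamoto~\cite{Ok}. Everything we use is proved below.

In {\em $\ell$-extended} voting~\cite{CERRS}, each sample is the endpoint of an
independent random walk of length $\ell$. Our proof uses only that $P$ is
symmetric and stochastic, so it applies to $P^\ell$ and gives the following
strengthening of the second theorem of~\cite{CRRS}.

\begin{theorem}\label{thm:ext}
For every $\ell\ge1$, Theorem~\ref{thm:main} holds for $\ell$-extended
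two-sample voting, with $\lambda^\ell$ in place of $\lambda$.
\end{theorem}

Section~\ref{sec:three}, which is not needed for these theorems, recovers the
result of~\cite{CRRS} on three-sample voting.

\section{Preliminary results on one round of voting}

We may assume $2\le k\le n$. Opinions keep their labels throughout, even after
they die out. For the current configuration put
\[
a_j=\frac{|A_j|}{n},\qquad a=\max_j a_j,\qquad
\gamma=\sum_j a_j^2\le a,\qquad f(z)=z(1+z-\gamma).
\]
A prime denotes the value after one round, and statements about one round are
conditional on the current configuration. Errors are measured by
\[
\theta=2\sqrt{(\log n)/n},\qquad \ve=\lambda+\theta .
\]

Let $P(x,S)=(P\one_S)(x)$ be the probability that a sample of the vertex $x$
lies in $S\subseteq V$. The vector $\one_S-(|S|/n)\one$ is orthogonal to the
constants and has squared norm at most $|S|$. As $P$ is symmetric and
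$P\one=\one$, it follows that
\begin{equation}\label{eq:spec}
\sum_{x\in V}\bigl(P(x,S)-|S|/n\bigr)^2\ \le\ \lambda^2|S| .
\end{equation}
This is the only way in which we use expansion.

\begin{lemma}[Chernoff bound]\label{lem:chernoff}
Let $X$ be a sum of independent Bernoulli variables, with mean $\mu$. With
probability at least $1-2n^{-4}$, we have
$|\sqrt{X/n}-\sqrt{\mu/n}\,|\le\theta$.
\end{lemma}

\begin{proof}
We may assume $\mu>0$. Let $s>0$ and $z=s/\sqrt\mu$. We have
$\E z^X\le e^{\mu(z-1)}$ and $\log z\ge1-1/z$, so Markov's inequality gives
\[
\Prob\bigl(z^X\ge z^{s^2}\bigr)\ \le\ e^{\mu(z-1)-s^2(1-1/z)}
\ =\ e^{-(s-\sqrt\mu)^2}.
\]
Take $s=\sqrt\mu\pm2\sqrt{\log n}$ to bound each tail by $n^{-4}$. (The lower
tail is empty if the corresponding $s$ is not positive.)
\end{proof}

On the complete graph with loops, $\E a_j'=f(a_j)$. The next lemma shows that
the process on $G$ stays close to this value.

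\begin{lemma}\label{lem:round}
With probability at least $1-4n^{-3}$, we have
$|a_j'-f(a_j)|\le4\ve a+2\ve^2$ for every $j$.
\end{lemma}

\begin{proof}
For $I\subseteq V\times[k]$, let $N(I)$ be the number of vertices $x$ whose two
samples have a common opinion $i$ with $(x,i)\in I$. This is a sum of
independent Bernoulli variables, one for each vertex, and
$\E N(I)=\sum_{(x,i)\in I}P(x,A_i)^2$. Put $m(I)=\frac1n\sum_{(x,i)\in I}a_i^2$.
By the triangle inequality in $\mathbb R^I$ and~\eqref{eq:spec},
\[
\Bigl|\sqrt{\E N(I)}-\sqrt{n\,m(I)}\Bigr|
\ \le\ \Bigl(\sum_{i=1}^k\sum_{x\in V}\bigl(P(x,A_i)-a_i\bigr)^2\Bigr)^{1/2}
\ \le\ \Bigl(\sum_{i=1}^k\lambda^2|A_i|\Bigr)^{1/2}=\ \lambda\sqrt n .
\]
So by Lemma~\ref{lem:chernoff}, with probability at least $1-2n^{-4}$,
\begin{equation}\label{eq:block}
\Bigl|\sqrt{N(I)/n}-\sqrt{m(I)}\Bigr|\ \le\ \ve .
\end{equation}

A vertex whose samples agree leaves its old opinion and joins the sampled one,
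which may be the same. Hence
\[
|A_j'|=|A_j|+N(V\times\{j\})-N(A_j\times[k]).
\]
For these two sets $I$, the values of $m(I)$ are $a_j^2$ and $a_j\gamma$. Both
are at most $a^2$, so~\eqref{eq:block} gives $|N(I)/n-m(I)|\le2\ve a+\ve^2$ in
each case. Since $f(a_j)=a_j+a_j^2-a_j\gamma$, a union bound over the
$2k\le2n$ sets proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\delta=a_1-\max_{j\ge2}a_j$ be the lead of opinion~1, and let $a_0$ and
$\delta_0$ be the initial values of $a$ and $\delta$. When the lead is positive
we have $\delta\le a=a_1$. The hypothesis of the theorem gives
$\delta_0\ge200\ve$. In particular $\ve\le1/200$, which forces $n>10^5$.

We first show that the lead grows until opinion~1 holds most of the graph.

\begin{lemma}\label{lem:step}
Suppose that $\delta\ge200\ve$ and $a\le9/10$. Then with probability at least
$1-4n^{-3}$,
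\begin{equation}\label{eq:growth}
a'\ge a\qquad\text{and}\qquad\delta'\ge\delta(1+a/20).
\end{equation}
\end{lemma}

\begin{proof}
Since $\ve\le\delta/200\le a/200$, the error in Lemma~\ref{lem:round} is at most
$5\ve a$. So with the stated probability,
\begin{equation}\label{eq:close}
|a_j'-f(a_j)|\le a\delta/40\qquad\text{for every }j.
\end{equation}
For $j\ge2$ we have $a_j\le a-\delta$. Thus
$\gamma\le a^2+(a-\delta)(1-a)=a-\delta(1-a)$, and therefore
\begin{align*}
f(a)&=a+a(a-\gamma)\ \ge\ a+a\delta(1-a)\ \ge\ a+a\delta/10,\\
f(a)-f(a-\delta)&=\delta(1+2a-\delta-\gamma)\ \ge\ \delta+a\delta(1-\delta)
\ \ge\ \delta+a\delta/10 .
\end{align*}
Also $f(a_j)\le f(a-\delta)$ for $j\ge2$, because $f$ is increasing on $[0,1]$.
Subtracting the error in~\eqref{eq:close} once from the first line, and twice
from the second, gives~\eqref{eq:growth}.
\end{proof}

\begin{lemma}\label{lem:grow}
Suppose that $\delta_0\ge200\ve$. Then with probability at least $1-4n^{-2}$, we
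reach $a_1>9/10$ within $(21/a_0)(3+\log_2(a_0/\delta_0))$ rounds.
\end{lemma}

\begin{proof}
Run the process until $a>9/10$ or~\eqref{eq:growth} fails. Until then the
integer $n\delta$ increases in each round. So Lemma~\ref{lem:step} continues to
apply, at most $n$ rounds are played, and the probability of a failure is at
most $4n^{-2}$.

Suppose there is no failure. Then $a\ge\max\{a_0,\delta\}$ throughout. A round
that starts with $2^i\delta_0\le\delta<2^{i+1}\delta_0$ therefore multiplies
$\delta$ by at least $1+u_i/20$, where $u_i=\max\{a_0,2^i\delta_0\}\le1$. There
are at most $\lceil20/u_i\rceil\le21/u_i$ such rounds. Finally,
\[
\sum_{i\ge0}\frac1{\max\{a_0,2^i\delta_0\}}\ \le\
\frac{1+\log_2(a_0/\delta_0)}{a_0}+\frac2{a_0},
\]
where the first term accounts for those $i$ with $2^i\delta_0<a_0$, and the
second for the remaining geometric series.
\end{proof}

From this point the set $B=V\setminus A_1$ halves in expectation in each round.

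\begin{lemma}\label{lem:end}
Suppose that $\ve\le1/200$ and $|B|\le n/10$. Then with probability at least
$1-2n^{-2}$, the set $B$ is empty after $T=\lceil3\log_2n\rceil$ rounds.
\end{lemma}

\begin{proof}
Let $b=|B|/n$. A vertex $x$ can belong to $B'$ only if at least two of $x$, its
first sample and its second sample lie in $B$. A union bound over the three
pairs gives
\begin{equation}\label{eq:half}
\E|B'|\ \le\ 2\sum_{x\in B}P(x,B)+\sum_{x\in V}P(x,B)^2
\ \le\ 2(b+\lambda)|B|+(b+\lambda^2)|B|\ \le\ |B|/2 .
\end{equation}
For the middle inequality, write $P(x,B)=b+g(x)$, where $\sum_xg(x)=0$ and
$\sum_xg(x)^2\le\lambda^2|B|$ by~\eqref{eq:spec}. Then apply Cauchy--Schwarz to
$\sum_{x\in B}g(x)$, and expand the square in the second sum. By~\eqref{eq:half}
and Lemma~\ref{lem:chernoff}, with probability at least $1-2n^{-4}$ we have
$\sqrt{b'}\le\sqrt{1/20}+\theta<\sqrt{1/10}$.

Let $Z_t$ be the size of $B$ after $t$ rounds if this size has not yet exceeded
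$n/10$, and let $Z_t=0$ otherwise. Then $\E Z_{t+1}\le\E Z_t/2$
by~\eqref{eq:half}. So the probability that $B$ is nonempty after $T$ rounds is
at most
\[
\Prob(Z_T\ge1)+2Tn^{-4}\ \le\ 2^{-T}n+2Tn^{-4}\ \le\ 2n^{-2}.\qedhere
\]
\end{proof}

Apply Lemma~\ref{lem:grow}, and then Lemma~\ref{lem:end} from the first time
that $a_1>9/10$. With probability at least $1-6n^{-2}\ge1-1/n$, every vertex
holds opinion~1 after at most
\[
\frac{21n}{A_1}\Bigl(3+\log_2\frac{A_1}{A_1-A_2}\Bigr)+\lceil3\log_2n\rceil
\]
rounds, where $A_1$ and $A_2$ are the initial sizes. This proves
Theorem~\ref{thm:main}.\qed

\begin{remark}
The factor $2$ inside the logarithm in Theorem~\ref{thm:main} affects only the
implied constant when $A_2\ge A_1/2$, but it cannot be omitted in general. On
$K_n$, let $A_1=\lceil n^{3/4}\rceil$ and let all other vertices have distinct
opinions. Then~\eqref{eq:old} holds for large $n$, and without the factor the
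bound would be $O(\log n)$. However, $\ve=o(a_0)$, so Lemma~\ref{lem:round}
gives $a'\le a+5a_0^2$ whenever $a\le2a_0$. With high probability, consensus
therefore takes at least $1/(5a_0)=\Omega(n^{1/4})$ rounds.
\end{remark}

\section{From two-sample voting to three-sample voting}\label{sec:three}

As observed in~\cite{CRRS}, a round of three-sample voting can be carried out in
two steps. Each vertex copies its first sample. It then applies the two-sample
rule to its other two samples, reading their opinions in the old configuration.

\begin{theorem}\label{thm:three}
If~\eqref{eq:old} holds with $C=1200$, then the conclusion of
Theorem~\ref{thm:main} holds for three-sample voting.
\end{theorem}

\begin{proof}
Put $\eta=\lambda+2\theta/\sqrt a\ge\ve+\theta$. The hypothesis gives
$\delta\ge240\eta$ initially, and~\eqref{eq:growth} preserves this inequality.
We show that it implies~\eqref{eq:close} with probability at least $1-6n^{-3}$.

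Let $H_j$ be the set of vertices whose first sample has opinion $j$, and let
$h_j=|H_j|/n$. Since $P$ is doubly stochastic, $\E h_j=a_j$. Defining $N$ by the
second and third samples, we have
\[
|A_j'|=|H_j|+N(V\times\{j\})-N(H_j\times[k]).
\]
Apply Lemma~\ref{lem:chernoff} to each $|H_j|$. Then condition on the first
samples and apply~\eqref{eq:block} to both counts. With probability at least
$1-6n^{-3}$, all $3k$ estimates hold.

In that case $|\sqrt{h_j}-\sqrt{a_j}|\le\theta$, which has two consequences.
First, $|h_j-a_j|\le2\theta\sqrt a+\theta^2\le\eta a+\eta^2$. Second, the square
root of $m(H_j\times[k])=h_j\gamma$ is within $\theta$ of $\sqrt{a_j\gamma}$. So
the two counts, divided by $n$, are within $2\eta a+\eta^2$ of $a_j^2$ and
$a_j\gamma$ respectively. Altogether,
\[
|a_j'-f(a_j)|\ \le\ 5\eta a+3\eta^2\ \le\ 6\eta a\ \le\ a\delta/40,
\]
which is~\eqref{eq:close}. The proofs of Lemmas~\ref{lem:step}
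and~\ref{lem:grow} now go through, with total failure probability at most
$6n^{-2}$.

In the last stage, a vertex belongs to $B'$ only if at least two of its three
samples lie in $B$. Hence
$\E|B'|\le3\sum_xP(x,B)^2\le3(b+\lambda^2)|B|\le|B|/2$, and the rest of the
proof of Lemma~\ref{lem:end} is unchanged. The overall failure probability is at
most $8n^{-2}\le1/n$.
\end{proof}

The same proof covers $\ell$-extended three-sample voting, with $\lambda^\ell$
in place of $\lambda$.

\begin{thebibliography}{99}

\bibitem{BCNPST}
L.~Becchetti, A.~Clementi, E.~Natale, F.~Pasquale, R.~Silvestri and L.~Trevisan.
Simple dynamics for plurality consensus.
In {\em Proc.\ SPAA 2014}, 247--256. arXiv:1310.2858.

\bibitem{CEOR}
C.~Cooper, R.~Els\"asser, H.~Ono and T.~Radzik.
Coalescing random walks and voting on connected graphs.
{\em SIAM J.\ Discrete Math.} 27 (2013), 1748--1758.

\bibitem{CER}
C.~Cooper, R.~Els\"asser and T.~Radzik.
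The power of two choices in distributed voting.
In {\em Proc.\ ICALP 2014}. arXiv:1404.7479.

\bibitem{CERRS}
C.~Cooper, R.~Els\"asser, T.~Radzik, N.~Rivera and T.~Shiraga.
Fast consensus for voting on general expander graphs.
In {\em Proc.\ DISC 2015}.

\bibitem{CRRS}
C.~Cooper, T.~Radzik, N.~Rivera and T.~Shiraga.
Fast plurality consensus in regular expanders.
In {\em Proc.\ DISC 2017}, LIPIcs 91, 13:1--13:16.
We refer to the version arXiv:1605.08403.

\bibitem{DA}
N.~D'Archivio.
Consensus time in 3-Majority and 2-Choices is determined by the maximum initial
opinion density. arXiv:2606.11778, 2026.

\bibitem{EFKMT}
R.~Els\"asser, T.~Friedetzky, D.~Kaaser, F.~Mallmann-Trenn and H.~Trinker.
Rapid asynchronous plurality consensus. arXiv:1602.04667.

\bibitem{HP}
Y.~Hassin and D.~Peleg.
Distributed probabilistic polling and applications to proportionate agreement.
{\em Inform.\ and Comput.} 171 (2001), 248--268.

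\bibitem{Ok}
M.~Okamoto.
Some inequalities relating to the partial sum of binomial probabilities.
{\em Ann.\ Inst.\ Statist.\ Math.} 10 (1958), 29--35.

\bibitem{SS20}
N.~Shimizu and T.~Shiraga.
Quasi-majority functional voting on expander graphs.
In {\em Proc.\ ICALP 2020}. arXiv:2002.07411.

\bibitem{SS25}
N.~Shimizu and T.~Shiraga.
3-Majority and 2-Choices with many opinions.
In {\em Proc.\ PODC 2025}. arXiv:2503.02426.

\end{thebibliography}

\end{document}
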